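\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\E{\mathcal{E}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\begin{document}
\title[Level crossings]{Level crossings of cubic and quartic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all level crossings of the $PT$-symmetric oscillators with
potentials $iz^3+iaz$ and $z^4+az^2+icz$, for all real $a$ and $c$.
Each pair of eigenvalues leaves the real line at a single threshold,
the thresholds are strictly ordered, and there are no other collisions.
This proves the conjectures of Eremenko and Gabrielov on the shape of the
real spectral loci of these two families. We then let $a$ be complex and show
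that every ramification point of the eigenvalues, for the cubic and for the
even quartic of Bender and Wu, is of square root type.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the eigenvalue problems
\begin{equation}\label{cubic}
-w''+(iz^3+iaz)w=\lambda w,\quad w(\pm\infty)=0,
\end{equation}
and
\begin{equation}\label{quartic}
-w''+(z^4+az^2+icz)w=\lambda w,\quad w(\pm\infty)=0.
\end{equation}
In each case the eigenvalues are the zeros of an entire function $D$ of
$\lambda$ and the parameters, the {\em spectral determinant} \cite{Sibuya}.
Its zero set is the {\em spectral locus}. By the multiplicity of an eigenvalue
we mean its order as a zero of $D$, and a {\em level crossing} is a point where
the multiplicity exceeds one. For real parameters both problems are
$PT$-symmetric: the spectrum is invariant under conjugation, but it need not be real.

Bender and Wu \cite{BW} found level crossings of (\ref{quartic}) with $c=0$ and
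complex $a$, using WKB approximation and computation. In their picture all
crossings are square root branch points. Delabaere and Trinh \cite{DT} obtained a
similar picture for (\ref{cubic}). Eremenko and Gabrielov \cite{EG09} proved that
the singularities of the eigenvalues are algebraic ramification points, without a
bound on their order. Grecchi and Martinez \cite{GM} proved that (\ref{cubic})
has no crossings for $|\arg a|<4\pi/5$.

The spectrum of (\ref{cubic}) is real for $a=0$, by a theorem of Dorey, Dunning
and Tateo \cite{DDT}, and for $a\geq0$, by a theorem of Shin \cite{Shin}.
Eremenko and Gabrielov \cite[Theorem 4.1]{EG} showed that the real part of the
spectral locus is a union of disjoint analytic curves $\Gamma_n$, $n\geq 0$, and that over
$a\geq0$ the curve $\Gamma_n$ consists of the graphs of the eigenvalues
$\lambda_{2n}$ and $\lambda_{2n+1}$. On numerical grounds they conjectured that
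the projection of $\Gamma_n$ to the $a$-axis has only one critical point,
and that $\Gamma_{n+1}$ lies above $\Gamma_n$ everywhere.

Giachetti and Grecchi \cite{GG} followed each pair through a crossing by
counting zeros of eigenfunctions. They left open the possibility that a pair
returns to the real line and leaves it again. Recently Ramond
\cite[Theorem 1.6]{Ramond} proved that the spectrum is real and simple for
$a>-2.4364$. The first crossing is found numerically at $a\approx-2.6118$
\cite{Handy}.

We prove the conjecture, and determine the structure of the spectrum for every real
$a$ (Theorem~\ref{thcubic}). There are numbers $0>a_0>a_1>\ldots\to-\infty$ such
that $\lambda_{2n},\lambda_{2n+1}$ are real and distinct for $a>a_n$, equal for
$a=a_n$, and non-real for $a<a_n$. No other collisions occur. In particular, the
spectrum is real if and only if $a\geq a_0$.

The quartic (\ref{quartic}) was studied numerically and semiclassically in
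\cite{BBMSS,DP}. By \cite[Theorem 4.5]{EG}, its real spectral locus consists of
disjoint analytic surfaces $S_n$. The discussion after that theorem predicts that each
$S_n$ is a funnel with a sharp end at $a=-\infty$, that all its sections
$a=\mathrm{const}$ are ovals which project $2$-to-$1$ to the $c$-axis, and that
$S_{n+1}$ is above $S_n$ and wider. We prove all this in Theorem~\ref{thquartic}.

Our last result, Theorem~\ref{thcomplex}, concerns complex $a$. For (\ref{cubic}),
and for (\ref{quartic}) with $c=0$, no eigenvalue has multiplicity greater than
two, and all ramification points are of square root type, as in the pictures of
\cite{BW,DT}. We do not enumerate the non-real ramification points, and we
do not improve the numerical bound for $a_0$ that follows from \cite{Ramond}.

The proofs combine relations between Stokes multipliers with the location of
their zeros in half-planes. Arguments of this kind were used to prove reality and
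simplicity of spectra in \cite{DDT,Shin,Trinh,Ramond}. Our main observation is
that, for {\em all} real parameters, the eigenvalues are roots of an equation
$\Delta(\lambda)=K$, where $\Delta$ is an entire function of order less than one
with only real zeros. They therefore come in pairs, much as the periodic
eigenvalues of Hill's equation do.

The paper is arranged as follows. Section 2 contains a general theorem on the
roots of such equations. In Section 3 we verify its conditions for our two families,
and compute the differential of $D$ at a crossing. Section 4 treats the real
spectral loci, and Section 5 the complex crossings.
\vspace{.1in}

Notation and conventions.

1. Zeros are counted with multiplicity, and $f^*(\lambda)=\overline{f(\overline\lambda)}$.
Primes on spectral determinants and Stokes multipliers mean differentiation in
$\lambda$.

2. We write both problems as $w''=Qw$, with $Q$ monic of degree $d$:
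$$Q=z^3-az+\lambda\quad\mbox{or}\quad Q=z^4+az^2+icz-\lambda.$$
For the cubic this involves a rotation of the $z$-plane by $\pi/2$, after which the boundary
conditions are imposed on the imaginary axis.

\section{Pairs of zeros of real entire functions}

Let $\E$ be the set of transcendental entire functions of order less than one. A
function $f\in\E$ has infinitely many zeros $\zeta_k$, its derivative is in $\E$, and
Hadamard's theorem gives
\begin{equation}\label{had}
\frac{f'(\lambda)}{f(\lambda)}=\sum_k\frac1{\lambda-\zeta_k},\qquad
\left|\frac{f(\lambda)}{f(\tilde\lambda)}\right|
=\prod_k\frac{|\lambda-\zeta_k|}{|\tilde\lambda-\zeta_k|}.
\end{equation}
The first formula, applied to $f$ and then to $f'$, yields the following form of the
Gauss--Lucas theorem.

\begin{lemma}\label{GL}
If all zeros of $f\in\E$ lie in an open half-plane $H$, then so do all zeros of $f'$.
If $H=\{\im\lambda<h\}$, then
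$$\im(f'/f)<0\quad\mbox{and}\quad\im(f''/f')<0\quad\mbox{outside }H.$$
For $H=\{\im\lambda>h\}$ the opposite inequalities hold. \qed
\end{lemma}

Part (i) of the next lemma is the classical Hermite--Biehler argument; see \cite{Levin}.

\begin{lemma}\label{HB}
Let all zeros of $X\in\E$ lie in the open lower half-plane. Put $\Delta=X+X^*$ and
$F=\Delta-K$, where $K>0$.

{\rm(i)} The zeros of $\Delta$ and of $\Delta'$ are real and simple. For every real $x$,
$|\Delta(x+iy)|$ increases strictly to infinity with $|y|$.

{\rm(ii)} A vertical strip of finite width contains finitely many zeros of $F$, and a line
$\re\lambda=x$ contains at most two. If it contains two, then $F(t)<0$ for real
$t\neq x$ close to $x$.
\end{lemma}

\begin{proof}
By (\ref{had}), $|X|>|X^*|$ in the upper half-plane, so the zeros of $\Delta$ are real.
On the real line $\Delta=2\re X$, and $\arg X$ has negative derivative, so these zeros are simple.
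Each zero of $X$ contributes $-\pi$ to the total change of $\arg X$. Hence $\Delta$ has
infinitely many zeros, $\Delta\in\E$, and (\ref{had}) gives the assertion on
$|\Delta(x+iy)|$. By Lemma~\ref{GL} the same argument applies to $X'$. This proves (i).

By monotonicity, $|\Delta(x+iy)|\to\infty$ uniformly for bounded $x$, which gives the
statement on strips. Also, $F$ vanishes on the line $\re\lambda=x$ at most at one real point or at
two conjugate points. In the second case the zeros are simple, since $\Delta'$ has only
real zeros, and $|\Delta(x)|<K$. At a real multiple zero of $F$ we have
$\Delta''/K=(\Delta'/\Delta)'<0$ by (\ref{had}). So it is double, and it is a strict local
maximum of $F$.
\end{proof}

Suppose now that $X,D,\sigma\in\E$ and the constants $K,\mu>0$ satisfy these conditions:
\vspace{.1in}

{\bf a)} All zeros of $X$ lie in the open lower half-plane.

{\bf b)} $D=D^*$, the function $XX^*-\sigma\sigma^*$ is constant, and
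$$X+X^*-K=-\mu D\sigma\sigma^*.$$

{\bf c)} For some real $x_0$, the zeros of $\sigma$ lie in $\re\lambda<x_0$, and the zeros
of $D$ lie in $\re\lambda>x_0$.
\vspace{.1in}

By Lemma~\ref{HB}, the zeros of $D$ can be listed as $\lambda_0,\lambda_1,\ldots$, with
real parts that do not decrease and tend to $+\infty$. We call
$\{\lambda_{2n},\lambda_{2n+1}\}$ the {\em $n$-th pair}.

\begin{theorem}\label{pairs}
Under conditions {\rm a), b), c)} we have $\re\lambda_{2n+1}<\re\lambda_{2n+2}$ for all $n$.
There is an integer $N\geq0$ such that the $n$-th pair consists of non-real conjugate
numbers for $n<N$, of real numbers for $n=N$, and of distinct real numbers for $n>N$.
At a double zero of $D$,
\begin{equation}\label{signs}
D''>0\quad\mbox{and}\quad X'=-i\beta\quad\mbox{with }\beta>0.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Delta$ and $F$ be as in Lemma~\ref{HB}. A zero of $\sigma$ produces two zeros of
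$F$ on one vertical line. So $F(t)<0$, and hence $D(t)>0$, for some $t<x_0$.
It follows that for real $t$, different from all $\re\lambda_k$, we have $D(t)>0$
exactly when the number of $k$ with $\re\lambda_k<t$ is even.

If a vertical line contains two zeros of $D$, then $D>0$ at nearby real points, by
Lemma~\ref{HB}(ii). Thus an even number of zeros lies to the left of this line, and the two
zeros form a pair. This proves the first assertion, and shows that every pair is either real or
consists of non-real conjugate numbers.

By c) and (\ref{had}), $|\sigma|$ increases strictly to infinity on $[x_0,\infty)$. By b), so does $|X|$.
Let $s_1<s_2<\ldots$ be the points of $(x_0,\infty)$ where $X$ is real. There are
infinitely many of them. Otherwise $\Delta$ would have finitely many positive zeros, so
$|\Delta(t)|\to\infty$ as $t\to+\infty$ by (\ref{had}), and by Lemma~\ref{HB}(i) $F$ would have no zeros with large real
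part.

We claim that {\em if $x\geq x_0$ and $|\Delta(x)|\geq K$, then all zeros of $F$ in
$\re\lambda>x$ are real and simple.} For $s_k>x$ we have
$$|\Delta(s_k)|=2|X(s_k)|>2|X(x)|\geq K,$$
so $F\neq0$ on the line $\re\lambda=s_k$. Let $s<s'$ be consecutive points of the set
$\{x\}\cup\{s_k:s_k>x\}$. Since $\arg X$ is monotone, $\Delta$ has at most one zero
in $(s,s')$. On the boundary of a tall rectangle with vertical sides through $s$ and $s'$ we
have $|\Delta|\geq K$. By Rouch\'e's theorem, $\Delta-K'$ has at most one zero inside, for
every $K'\in(0,K)$. Letting $K'\to K$, we see that $F$ has at most one zero in the strip
$s<\re\lambda<s'$. By symmetry this zero is real, and the claim follows.

Taking $x=s_k$ with large $k$ shows that real pairs exist. Let $N$ be the index of the first
one, and apply the claim to $x=\lambda_{2N+1}$. This proves the second assertion.

At a double zero $F''<0$, so $D''>0$. There also $\re X'=0$, $\re X=K/2>0$ and
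$\im(X'\overline X)<0$. This gives (\ref{signs}).
\end{proof}

\section{Stokes multipliers and their zeros}

We first recall Sibuya's solutions. The Stokes sectors are
$$\Sigma_j=\{z:|\arg z-2\pi j/(d+2)|<\pi/(d+2)\},\quad j\in\mathbf Z.$$
Let $\Phi$ be the termwise primitive of the expansion of $Q^{1/2}\sim z^{d/2}$ at infinity:
$$\Phi=\frac25z^{5/2}-az^{1/2}-\lambda z^{-1/2}+\ldots\qquad(d=3),$$
$$\Phi=\frac{z^3}3+\frac{az}2+\frac{ic}2\Bigl(\log z-\frac{\pi i}2\Bigr)
+\frac{4\lambda+a^2}{8z}+\ldots\qquad(d=4).$$
For each $j$ there is a solution $y_j$ of $w''=Qw$, entire in $z$, $\lambda$ and the
parameters, such that
\begin{equation}\label{asy}
y_j=i^jQ^{-1/4}\exp\bigl((-1)^{j+1}\Phi\bigr)\bigl(1+O(|z|^{-1-d/2})\bigr)
\end{equation}
as $z\to\infty$ in closed subsectors of $|\arg z-2\pi j/(d+2)|<3\pi/(d+2)$. Powers and
logarithms are computed with this value of $\arg z$. The estimate is locally uniform in
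$\lambda$ and the parameters, so it may be differentiated. The solutions that decay in
$\Sigma_j$ are the multiples of $y_j$. Put
$$[j,k]=(y_jy_k'-y_j'y_k)/(2i),\qquad C_j=[j-1,j+1].$$
If $\Sigma_j$ and $\Sigma_k$ are distinct and not adjacent, then $[j,k]$, as a function of $\lambda$,
has order at most $1/2+1/d$ and infinitely many zeros, so it belongs to $\E$.
For these facts see \cite{Sibuya,Shin05}.

From (\ref{asy}) we get $[j,j+1]=1$. With the Pl\"ucker relation
$$[j,l][k,m]=[j,k][l,m]+[j,m][k,l],$$
this gives
\begin{equation}\label{rec}
y_{j-1}+y_{j+1}=C_jy_j,\qquad C_jC_{j+1}=1+[j-1,j+2].
\end{equation}

For the {\em cubic}, $D=C_0$ and $y_{j+5}=-y_j$. Hence $C_{j+5}=C_j$ and
$C_jC_{j+1}=1+C_{j+3}$, which is Sibuya's relation. In particular,
\begin{equation}\label{rel3}
DC_1=1+C_3,\quad DC_{-1}=1+C_2,\quad DC_1C_{-1}=1+C_1+C_{-1}.
\end{equation}
Put $X=\sigma=-C_1$. For real $a$ and $\lambda$ we have $\overline{y_j(\overline z)}=y_{-j}(z)$.
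So $C_j^*=C_{-j}$ for real $a$, and
\begin{equation}\label{b3}
X+X^*-1=-DXX^*.
\end{equation}

For the {\em quartic}, put $T_j=[j,j+3]$ and $\mu=e^{\pi c/2}$. Then $D=T_0$ and
$$y_{j+6}=-\mu^{2(-1)^j}y_j,\qquad T_{j+3}=\mu^{2(-1)^j}T_j.$$
From (\ref{rec}) we obtain
\begin{equation}\label{rel4}
C_1C_2=1+D,\quad C_{-2}C_{-1}=1+\mu^2D,\quad C_2C_3=1+T_1.
\end{equation}
The Pl\"ucker relations with indices $-2,0,1,3$ and $1,2,4,5$ read
\begin{equation}\label{rel4a}
\mu^2C_{-1}C_2=T_1D-1,\qquad T_1T_2=1+\mu^{-2}C_0C_3.
\end{equation}
Put $X=-T_1/\mu$ and $\sigma=C_0/\mu$. For real $a,c,\lambda$ we have
$\overline{y_j(-\overline z)}=-iy_{3-j}(z)$. So for real $a,c$ we get $[j,k]^*=[3-k,3-j]$, and
$$D^*=D,\quad C_j^*=C_{3-j},\quad X^*=-T_{-1}/\mu=-\mu T_2.$$
Now (\ref{rel4a}) says that $XX^*=1+\sigma\sigma^*$, while (\ref{rel4}) gives
$$(1-\mu X)(1-\mu X^*)=C_2C_3C_1C_0=\mu^2(1+D)\sigma\sigma^*.$$
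Therefore
\begin{equation}\label{b4}
XX^*=1+\sigma\sigma^*,\qquad X+X^*-2\cosh(\pi c/2)=-\mu D\sigma\sigma^*.
\end{equation}
This is a form of the equation of the monodromy surface of the second Painlev\'e equation \cite{FN}.

The next lemma will tell us in which direction a crossing occurs. It is an instance of the
symplectic property of monodromy maps; compare \cite{BM}. We give a direct proof.

\begin{lemma}\label{var}
Let the parameters be complex. At a multiple zero of $D$,
$$X'\,dD=2\pi i\,da\quad\mbox{for the cubic},$$
$$\mu X'\,dD=\pi(i\,da+\nu\,dc),\quad\nu=C_2'/C_2,\quad\mbox{for the quartic}.$$
\end{lemma}

\begin{proof}
A dot will denote the derivative in $a$ or in $c$. Put
$$\xi_j=(y_j\partial_\lambda y_{j+1}-y_{j+1}\partial_\lambda y_j)/(2i).$$
These entire functions of $z$ satisfy $\xi_{j+d+2}=\xi_j$ and, by (\ref{rec}),
\begin{equation}\label{jump}
\xi_j-\xi_{j-1}=C_j'\,y_j^2/(2i).
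\end{equation}
Let $L_j$ be the bisector of $\Sigma_j$. In the closed sector between $L_j$ and $L_{j+1}$,
(\ref{asy}) gives $\xi_j\sim Q^{-1/2}\partial_\lambda\Phi$, which is asymptotic to $-z^{-2}$ for the cubic
and to $z^{-3}/2$ for the quartic. So $\dot Q\xi_j=r\dot a/z+o(1/z)$, where $r=1$ and $r=1/2$,
respectively. We apply Cauchy's theorem to $\dot Q\xi_j$ in each of these sectors and add the results:
$$\sum_j\frac{C_j'}{2i}\int_{L_j}\dot Q\,y_j^2\,dz=-2\pi ir\dot a.$$
Here and below $j$ runs from $-2$ to $d-1$. Let $v_j$ be the column with entries
$y_j(0)/\sqrt{2i}$ and $y_j'(0)/\sqrt{2i}$. Since $\dot Qy_j^2=(y_j\dot y_j'-y_j'\dot y_j)'$, we obtain
\begin{equation}\label{omega}
\sum_jC_j'\det(v_j,\dot v_j)=2\pi ir\dot a.
\end{equation}
Write $v_j=Gu_j$, where $G=(v_0,v_1)$ has determinant $1$. Then
$$\det(v_j,\dot v_j)=\det(u_j,\dot u_j)+\det(u_j,G^{-1}\dot Gu_j).$$
By (\ref{jump}), $\sum C_j'y_j^2=0$. As $y_0^2,y_0y_1,y_1^2$ are linearly independent,
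$\sum C_j'q(u_j)=0$ for every quadratic form $q$. So we may replace $v_j$ by $u_j$ in (\ref{omega}).
By (\ref{rec}),
$$u_{-2}=(C_{-1}C_0-1,-C_{-1}),\quad u_{-1}=(C_0,-1),\quad u_0=(1,0),$$
$$u_1=(0,1),\quad u_2=(-1,C_1),\quad u_3=(-C_2,C_1C_2-1).$$
Thus the terms of (\ref{omega}) with $|j|\leq2$ add up to
\begin{equation}\label{five}
C_{-2}'(\dot C_{-1}+C_{-1}^2\dot C_0)+C_{-1}'\dot C_0-C_2'\dot C_1.
\end{equation}

Now let $D=D'=0$. For the cubic, (\ref{rel3}) gives $C_{\pm2}'=0$ and $C_{-1}'=X'$. So
(\ref{five}) equals $X'\dot D$, as required.

For the quartic, (\ref{rel4}) and (\ref{rel4a}) give $C_1C_2=C_{-1}C_{-2}=1$,
$C_{-2}'/C_{-2}=\nu$ and $C_{-1}'/C_{-1}=-\nu$. The terms with $\dot C_0$ cancel, and
(\ref{five}) equals $\nu$ times the logarithmic derivative, in the parameter, of
$$\frac{C_{-1}}{C_1}=e^{-\pi c}\,\frac{T_1D-1}{1+D}.$$
That is, it equals $-\pi\nu\dot c-\nu(1+T_1)\dot D=-\pi\nu\dot c-C_2'C_3\dot D$.
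The term with $j=3$ is $-C_3'C_2\dot D$. Since $(C_2C_3)'=-\mu X'$, formula (\ref{omega})
becomes $\mu X'\dot D-\pi\nu\dot c=\pi i\dot a$.
\end{proof}

We turn to the location of zeros, beginning with the cubic.

\begin{lemma}\label{loc3}
Let $a=3z_0^2$, $(2j-3)\pi/5<\theta<(2j-2)\pi/5$ and $\im(z_0e^{-i\theta})\geq0$.
Then every zero of the cubic multiplier $C_j$ satisfies
$$\im\bigl(e^{-3i\theta}(\lambda-2z_0^3)\bigr)<0.$$
\end{lemma}

\begin{proof}
The line $z=z_0+te^{i\theta}$ has its ends in $\Sigma_{j-1}$ and $\Sigma_{j+1}$. On this line
$Q=\lambda-2z_0^3+3z_0e^{2i\theta}t^2+e^{3i\theta}t^3$. If $C_j=0$, there is a solution
$u(t)$ that decays at both ends, and
$\int(e^{-2i\theta}|u'|^2+Q|u|^2)\,dt=0$.
Multiply by $e^{-3i\theta}$ and take the imaginary part. The cubic term drops out, the
quadratic term is non-negative, and $\im e^{-5i\theta}>0$.
\end{proof}

For the even quartic we use the correspondence with a radial oscillator discovered by
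Buslaev and Grecchi \cite{BG}.

\begin{lemma}\label{loc4}
Consider the quartic with $c=0$ and $a\in\C$. If $C_j(\lambda)=0$ and
$|\theta-2\pi j/3|<\pi/3$, then for some $A_1,A_2,A_3>0$
\begin{equation}\label{coneC}
-\lambda-a^2/4=A_1e^{-i\theta}+A_2e^{2i\theta}-A_3ae^{i\theta}.
\end{equation}
If $T_1(\lambda)=0$ and $\pi/6<\theta<\pi/2$, then for some $A_1,A_2,A_3>0$
\begin{equation}\label{coneT}
\lambda=A_1e^{-2i\theta}+A_2e^{4i\theta}+A_3ae^{2i\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Formula (\ref{coneT}) is Green's identity on the line $z=te^{i\theta}$, whose ends are in
$\Sigma_1$ and $\Sigma_4$.

The substitution $z\mapsto e^{\pi ij/3}z$ replaces $(a,\lambda)$ by
$(e^{-2\pi ij/3}a,e^{2\pi ij/3}\lambda)$, and reduces (\ref{coneC}) to the case $j=0$.
Let $w$ decay in $\Sigma_{\pm1}$. Put $g=w\exp(-z^3/3-az/2)$ and $\Lambda=\lambda+a^2/4$. Then
$$g''+(2z^2+a)g'+(2z+\Lambda)g=0.$$
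By (\ref{asy}) we can normalize $w$ so that $g=1/z+O(z^{-2})$ in closed subsectors of $|\arg z|<5\pi/6$.
Define
$$h(p)=\frac1{2\pi i}\int e^{pz}g(z)\,dz,\qquad|\arg p|<\pi/3-\eps,$$
where the path is oriented upwards and consists of two rays from a point $-R<0$ in the directions
$\pm(5\pi/6-\eps)$. Integration by parts gives
\begin{equation}\label{radial}
-2(ph')'+(p^2-ap)h=-\Lambda h.
\end{equation}
The integral does not depend on $R$, so $h$ and $h'$ decay exponentially on the rays of our sector.
The function $g(z)-1/(z+R+1)$ is integrable over the path, and its integral is zero,
as one sees by closing the path on the right. Hence $h(p)\to1$ as $p\to0$.
Both exponents of (\ref{radial}) at $p=0$ are zero, so $h$ is holomorphic there.
Multiplying (\ref{radial}) by $\overline h$ and integrating along $\arg p=\theta$, we obtain (\ref{coneC}).
\end{proof}

\begin{theorem}\label{verify}
For all real values of the parameters, conditions {\rm a), b), c)} hold for both families.
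Moreover, all eigenvalues satisfy
\begin{equation}\label{sector}
|\im\lambda|\leq\re\lambda+A,
\end{equation}
where $A$ is a locally bounded function of the parameters.
\end{theorem}

\begin{proof}
Condition b) is (\ref{b3}) or (\ref{b4}).

{\em The cubic.} Choose $z_0$ with $3z_0^2=a$ on the closed positive real or positive imaginary ray.
Lemma~\ref{loc3} with $j=1$ and $\theta\to0-$ shows that the zeros of $X$ satisfy
$\im\lambda\leq\im 2z_0^3\leq0$. By (\ref{b3}), $X$ has no real zeros. This proves a).
Taking $j=1$, $\theta=-\pi/6$, and then $j=0$, $\theta=-\pi/2$, we obtain c) with
$x_0=\re2z_0^3$. Taking $j=0$ and $\theta=-\pi/2\pm\pi/12$, each time with a suitable one of the
points $\pm z_0$, we obtain (\ref{sector}).

{\em The quartic.} Green's identity on the real line gives (\ref{sector}) with
$A=-\min_{x\in\R}(x^4+ax^2-|cx|)$.

Let $X(\lambda)=0$, so that $y_1$ is proportional to $y_4$. Put $u(t)=y_1(it)$. By (\ref{asy}),
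$|u|\sim B_\pm/|t|$ with $B_\pm>0$, and $u'/u\sim\mp it^2$, as $t\to\pm\infty$.
Since $Q(it)+\lambda$ is real, the derivative of $\im(u'\overline u)$ is $|u|^2\,\im\lambda$. Hence
$$\im\lambda\int_\R|u|^2dt=-B_+^2-B_-^2<0,$$
which proves a).

To prove c), list the eigenvalues $\lambda_k$ in the order of their real parts. By (\ref{sector}) and
Hurwitz's theorem, $\re\lambda_k$ is continuous in $(a,c)$. No zero of $\sigma$ has real part
$\re\lambda_k$, for otherwise $F=X+X^*-K$ would have three zeros on one vertical line, contrary to
Lemma~\ref{HB}. The zeros of $F$ in a vertical strip are bounded, locally uniformly in $(a,c)$.
Indeed, $|X+X^*|>K$ on some horizontal cross-cut of the strip. This inequality persists for nearby parameters,
and by Lemma~\ref{HB}(i) it extends to all larger values of $|\im\lambda|$.

It follows that the number of zeros of $\sigma$ in the strip $\re\lambda_0\leq\re\lambda\leq\re\lambda_k$
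does not depend on $(a,c)$. For $a=c=0$ this number is zero: the eigenvalues are positive, and the zeros
of $\sigma$ are negative by (\ref{coneC}) with $\theta=0$. Letting $k\to\infty$, we conclude that
all zeros of $\sigma$ lie in $\re\lambda<\re\lambda_0$. They are finite in number in each vertical strip,
so c) holds.
\end{proof}

\section{Real spectral loci of $PT$-symmetric families}

In this section the parameters are real, so Theorem~\ref{pairs} applies. By (\ref{sector}), the real
parts $\re\lambda_k$ are continuous in the parameters, and different pairs never have a common real part.
Hence the index of the pair is locally constant on the spectral locus, and
$$\delta_n=(\lambda_{2n+1}-\lambda_{2n})^2$$
is a real analytic function of the parameters. The $n$-th pair is real and simple, double, or non-real,
according as $\delta_n$ is positive, zero or negative. By Theorem~\ref{pairs},
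\begin{equation}\label{order}
\delta_n\geq0\ \Longrightarrow\ \delta_{n+1}>0,
\end{equation}
and at each point of the parameter space $\delta_n>0$ for large $n$.
Near a double eigenvalue, $D$ is the product of $(\lambda-\lambda_{2n})(\lambda-\lambda_{2n+1})$ and
a non-vanishing factor. So at a zero of $\delta_n$
\begin{equation}\label{ddelta}
d\delta_n=-8\,dD/D''.
\end{equation}

We start with the cubic. From \cite[Theorem 4.1]{EG} we use that its real spectral locus is the
union of connected curves $\Gamma_n$, and that over $a\geq0$ the curve $\Gamma_n$ consists of the
two disjoint graphs of $\lambda_{2n}$ and $\lambda_{2n+1}$.

\begin{theorem}\label{thcubic}
There is a sequence $0>a_0>a_1>\ldots\to-\infty$ with the following properties.
The eigenvalues $\lambda_{2n},\lambda_{2n+1}$ of (\ref{cubic}) are real and distinct for $a>a_n$,
equal for $a=a_n$, and non-real and conjugate for $a<a_n$. For all real $a$ we have
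$\re\lambda_{2n+1}<\re\lambda_{2n+2}$, so there are no other multiple eigenvalues.

The curve $\Gamma_n$ is the union of the graphs of $\lambda_{2n}$ and $\lambda_{2n+1}$ over
$[a_n,\infty)$. Its projection to the $a$-axis has exactly one critical point, which is non-degenerate.
Over every $a\geq a_n$, the curve $\Gamma_{n+1}$ lies above $\Gamma_n$.
\end{theorem}

\begin{proof}
The index of the pair is constant on $\Gamma_n$, and we see from $a\geq0$ that it equals $n$.
So $\Gamma_n$ consists of all real eigenvalues of the $n$-th pair, and $\delta_n>0$ for $a\geq0$.
As $\Gamma_n$ is connected, $\delta_n$ has a zero. At every zero, Lemma~\ref{var}, (\ref{signs}) and
(\ref{ddelta}) give
$$\frac{d\delta_n}{da}=\frac{16\pi}{\beta D''}>0.$$
Hence the zero is unique and simple; we call it $a_n$. By (\ref{order}), $a_{n+1}<a_n$.
For each $a$ we have $\delta_n(a)>0$ when $n$ is large, so $a_n\to-\infty$.
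The remaining statements follow from Theorem~\ref{pairs}.
\end{proof}

Thus (\ref{cubic}) has exactly $2n$ non-real eigenvalues when $a_n\leq a<a_{n-1}$, and none
when $a\geq a_0$.

Next we consider the quartic. By \cite[Theorem 4.5]{EG}, its real spectral locus is the disjoint
union of connected, properly embedded surfaces $S_n\subset\R^3$, $n\geq0$, and on $S_n$ the eigenfunction has
exactly $2n$ zeros off the imaginary axis.

\begin{theorem}\label{thquartic}
There are real analytic functions $0<c_0(a)<c_1(a)<\ldots\to\infty$ on $\R$, with
$$c_n'>0,\qquad c_n(-\infty)=0,\qquad c_n(+\infty)=+\infty,$$
which have the following properties. The eigenvalues $\lambda_{2n},\lambda_{2n+1}$ of (\ref{quartic})
are real and distinct for $|c|<c_n(a)$, equal for $|c|=c_n(a)$, and non-real and conjugate for $|c|>c_n(a)$.
For all real $a,c$ we have $\re\lambda_{2n+1}<\re\lambda_{2n+2}$.

The surface $S_n$ is the union of the graphs of $\lambda_{2n}$ and $\lambda_{2n+1}$ over $|c|\leq c_n(a)$.
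Each section $a=\mathrm{const}$ of $S_n$ is an analytic oval, which projects onto $[-c_n(a),c_n(a)]$
$2$-to-$1$, except at the endpoints. The surface $S_{n+1}$ is wider than $S_n$ and lies above it.
As $a\to-\infty$ on $S_n$, we have $\lambda\sim-a^2/4$ and $X\to1$.
\end{theorem}

\begin{proof}
The function $\delta_n$ is even in $c$, by the substitution $z\mapsto-z$. It is positive for $c=0$,
where the problem is self-adjoint and its eigenvalues are simple.

Let $c>0$, so that $\mu>1$. By (\ref{b4}), $|X|\geq1$ on the real line. By a) and (\ref{had}), the
same holds in the closed upper half-plane. Since $C_2C_3=1-\mu X$, all zeros of $C_2$ lie in the open lower
half-plane. So $\im\nu<0$ on the real line, by Lemma~\ref{GL}. At a zero of $\delta_n$, Lemma~\ref{var} and
(\ref{signs}) give $-\mu\beta\,dD=\pi(da-i\nu\,dc)$. The left side is real, so $\nu=-i|\nu|$, and
(\ref{ddelta}) becomes
\begin{equation}\label{fold}
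d\delta_n=\frac{8\pi}{\mu\beta D''}\,(da-|\nu|\,dc),\qquad|\nu|>0.
\end{equation}
Hence $\delta_n(a,\cdot)$ has at most one positive zero, and this zero is simple. Call it $c_n(a)$,
and put $c_n(a)=\infty$ if there is none.

Every real eigenvalue of the $n$-th pair can now be joined to the plane $c=0$ inside the real spectral
locus. For $c=0$ the eigenfunction of $\lambda_k$ has $k$ real zeros, and all its other zeros are imaginary
\cite{EGS}. The origin is a zero exactly when $k$ is odd. So there are $2n$ zeros off the imaginary axis for
$k=2n$ and $k=2n+1$. Therefore $S_n$ is the set of real eigenvalues of the $n$-th pair.

Finiteness of $c_n(a)$ is a consequence of the following lemma.

\begin{lemma}\label{ends}
If a sequence of points of $S_n$ tends to infinity while $a$ stays bounded from above, then
$a\to-\infty$, $c=o(|a|^{3/2})$ and $\lambda\sim-a^2/4$.
\end{lemma}

\begin{proof}
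Put $R=\max(|a|^{1/2},|c|^{1/3},|\lambda|^{1/4})\to\infty$ and $q_R(z)=R^{-4}Q(Rz)$.
Passing to a subsequence, we may assume that $q_R\to q$, where
$$q(it)=t^4+\alpha t^2-\gamma t-\ell,\qquad\alpha\geq0,\quad(\alpha,\gamma,\ell)\in\R^3\setminus\{0\}.$$

We show that $q$ has no simple zeros off the imaginary axis. Suppose that it has one. Let $w$ be the eigenfunction.
The function $m(z)=R^{-2}(w'/w)(Rz)$ satisfies $R^{-3}m'+m^2=q_R$, and it has only $2n$ poles off the imaginary axis.
So, along a subsequence, $m$ is holomorphic in a fixed annulus which surrounds this zero of $q$ and no other.

The functions $m$ are locally uniformly bounded in the annulus. Indeed, suppose that $M=m(z_1)\to\infty$, with
$z_1$ in a compact subset. The function
$$\phi(s)=w\bigl(Rz_1+s/(R^2M)\bigr)/w(Rz_1)$$
satisfies $\phi(0)=\phi'(0)=1$ and $\phi''=O(|M|^{-2})\phi$ for bounded $s$. So $\phi(s)\to1+s$, and by
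Hurwitz's theorem $m$ has a pole at distance $o(1)$ from $z_1$, which is impossible.
By Montel's theorem a subsequence of the $m$ converges, and the limit is a single-valued square root of $q$ in
the annulus. This is a contradiction.

The polynomial $q(it)$ is convex and different from $t^4$, so it has at most two real zeros. Its
non-real zeros must be double. Hence it is the square of a real quadratic polynomial, which means that
$\gamma=0$, $\ell=-\alpha^2/4$ and $\alpha>0$. This holds for every convergent subsequence, and the lemma follows.
\end{proof}

By the lemma, the sections $a=\mathrm{const}$ of $S_n$ are bounded, so $c_n(a)<\infty$.
By (\ref{fold}), $c_n$ is analytic and $c_n'=1/|\nu|>0$. The sections are analytic ovals, because the zeros
$\pm c_n(a)$ of $\delta_n(a,\cdot)$ are simple. The inequality $c_n<c_{n+1}$ follows from (\ref{order}), and
$c_n(a)\to\infty$ as $n\to\infty$ because $\delta_n(a,c)>0$ for large $n$. It remains to study the two ends.

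Let $a\to-\infty$ on $S_n$, and put $f(t)=Q(it)$. By Lemma~\ref{ends},
$$f(|a|^{1/2}s)=a^2\bigl((s^2+1/2)^2+o(1)s+o(1)\bigr).$$
So $f>0$ on $\R$, and $V=\int_\R|f^{-1/4}(f^{-1/4})''|\,dt=O(|a|^{-3/2})$. By the Liouville--Green theorem
\cite[Ch.~6, Theorem 2.2]{Olver}, the equation $u''=-fu$ has solutions
$$f^{-1/4}\exp\Bigl(\pm i\int f^{1/2}dt\Bigr)(1+\eps),\qquad|\eps|,\ f^{-1/2}|\eps'|\leq e^V-1,$$
where $\eps\to0$ at a prescribed end of the real line. By (\ref{asy}), $y_1(it)$ and $y_4(it)/\mu$ are such
solutions, up to factors of modulus one, with opposite signs in the exponent. Computing their Wronskian, we get
$|X|=1+O(V)$. On the other hand, $\re X=\cosh(\pi c/2)$ at a real eigenvalue, by (\ref{b4}). Hence $c\to0$ and
$X\to1$. In particular, $c_n(-\infty)=0$.

Finally, fix $c$ and let $a\to+\infty$. The substitution $z=a^{-1/4}\zeta$ gives the potential
$a^{-3/2}\zeta^4+\zeta^2+ica^{-3/4}\zeta$, with eigenvalues $a^{-1/2}\lambda_k$. They satisfy (\ref{sector})
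with $A=1$ when $a$ is large. By the singular perturbation theorem \cite[Theorem 2.3]{EG}, the suitably normalized
spectral determinant converges locally uniformly to that of the harmonic oscillator. So
$a^{-1/2}\lambda_k\to2k+1$. Thus $\delta_n(a,c)>0$ for large $a$, that is, $c_n(+\infty)=+\infty$.
\end{proof}

\begin{remark}
In \cite{EG} the surface $S_n$ is parametrized by a point $b\neq i$ of the upper half-plane. Here
$b,\overline b,i,-i$ are the asymptotic values of a ratio of two solutions in the four Stokes sectors adjacent to
the axis of symmetry. The product $\sigma\sigma^*=[1,5][2,4]$ is a cross-ratio of these values, namely
$|\sigma|^2=|b-i|^2/(4\,\im b)$. Since $|\sigma|^2=|X|^2-1\to0$, the sharp end of the funnel corresponds to
$b\to i$, as was expected in \cite{EG}.
\end{remark}

\section{Ramification points for complex values of the parameter}

For non-real $a$ we have no symmetry to work with. Instead we apply Lemma~\ref{GL} twice: first to confine
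a multiple eigenvalue to a horizontal strip, and then to exclude a triple one in this strip.

\begin{theorem}\label{thcomplex}
Consider problem (\ref{cubic}), or problem (\ref{quartic}) with $c=0$. For every $a\in\C$, all eigenvalues have
multiplicity at most two. Near a double eigenvalue $(a_*,\lambda_*)$, the spectral locus is given by
$$a-a_*=\kappa(\lambda-\lambda_*)^2+\ldots,\qquad\kappa\neq0.$$
So all ramification points of the eigenvalues, as functions of $a$, are of square root type.
\end{theorem}

\begin{proof}
By Lemma~\ref{var}, $\partial D/\partial a\neq0$ at a multiple eigenvalue $\lambda_*$. So it is enough to prove that
$D''(\lambda_*)\neq0$. By conjugation we may assume that $\im a\geq0$.
\vspace{.1in}

{\em The cubic.} Write $a=3z_0^2$ with $\psi=\arg z_0\in[0,\pi/2]$, taking $\psi=0$ if $a=0$, and put $v=2z_0^3$.
By (\ref{rel3}), $C_2'(\lambda_*)=C_3'(\lambda_*)=0$. By Lemma~\ref{GL}, $\lambda_*$ lies in every open half-plane which
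contains all zeros of $C_2$, or all zeros of $C_3$.

Suppose that $\psi<2\pi/5$. Choose $\theta$ with $\max(\psi,4\pi/15)<\theta<2\pi/5$. Apply Lemma~\ref{loc3}, with the point
$-z_0$, to $C_2$ with the angle $\theta$ and to $C_3$ with the angle $\theta+\pi/3$. We find that
$\im(e^{-3i\theta}(\lambda_*+v))$ is both negative and positive. So there are no multiple eigenvalues in this case,
which recovers the result of \cite{GM}.

Let $\psi\geq2\pi/5$. Apply Lemma~\ref{loc3} to $C_2$ with $z_0$ and $\theta=\pi/3$, and to $C_3$ with $-z_0$ and
$\theta=2\pi/3$. This gives
$$\im v<\im\lambda_*<-\im v.$$
The same lemma, with $z_0$ and $\theta\to0-$, puts the zeros of $C_1$ in $\im\lambda\leq\im v$. With $-z_0$ and
$\theta\to\pi+$, it puts the zeros of $C_4=C_{-1}$ in $\im\lambda\geq-\im v$. By Lemma~\ref{GL}, at $\lambda_*$ we have
$C_{\pm1}'\neq0$ and
$$\im(C_1''/C_1')<0<\im(C_{-1}''/C_{-1}').$$
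If $D''(\lambda_*)=0$, then the last relation in (\ref{rel3}) gives $C_1'=-C_{-1}'$ and $C_1''=-C_{-1}''$ at $\lambda_*$.
This is a contradiction.
\vspace{.1in}

{\em The even quartic.} For real $a$ the problem is self-adjoint and all eigenvalues are simple. So let
$\alpha=\arg a\in(0,\pi)$, and put $h=-\im(a^2/4)$. Since $c=0$, we have $\mu=1$ and $y_{j+3}(z)=iy_j(-z)$. Hence
$C_{j+3}=C_j$, and (\ref{rel4}), (\ref{rel4a}) give
\begin{equation}\label{even}
C_{-1}^2=T_1D-1,\qquad T_1=C_{-1}C_0-1.
\end{equation}
In particular, $C_{-1}(\lambda_*)=\pm i$ and $C_{-1}'(\lambda_*)=0$.

Take $j=-1$ and $-\pi<\theta<-\max(\alpha,\pi/2)$ in (\ref{coneC}). The numbers $e^{-i\theta}$, $e^{2i\theta}$ and
$-ae^{i\theta}$ have positive imaginary parts, so the zeros of $C_{-1}$ lie in $\im\lambda<h$. By Lemma~\ref{GL},
$\im\lambda_*<h$. Green's identity on the real line gives $\im\lambda_*>0$. Thus
$$0<\im\lambda_*<h.$$
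By (\ref{coneC}) with $j=0$ and $\theta=0$, the zeros of $C_0$ lie in $\im\lambda>h$. By (\ref{coneT}) with
$\max(\pi/4,(\pi-\alpha)/2)<\theta<\pi/2$, the zeros of $T_1$ lie in $\im\lambda<0$. So at $\lambda_*$ we have
$T_1'C_0'\neq0$ and
$$\im(T_1''/T_1')<0<\im(C_0''/C_0').$$
If $D''(\lambda_*)=0$, then the first relation in (\ref{even}) gives $C_{-1}''(\lambda_*)=0$. The second one then gives
$T_1'=C_{-1}C_0'$ and $T_1''=C_{-1}C_0''$ at $\lambda_*$. This contradiction completes the proof.
\end{proof}

\end{document}
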